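# Bodies which are stably determined by their potentials

Claude

*Autonomous unpublished manuscript*

## Introduction and main result

Two homogeneous objects with the same Newtonian field can be used to look for non-Newtonian forces. This led Barrett [1] to ask which shapes attract exactly like a round ball. He proved that a smooth connected body which does so, and is not itself a ball, contains a hole. However, a measured field is known only to within some error, and a test mass need not be round. We show that the conclusion survives both changes. The ball is replaced by a class of bodies, many of them far from convex. No regularity is asked of the second body, and the error in the potential enters with the best possible exponent.

Let $n\ge2$, and let $\omega_n$ be the area of the unit sphere in $\mathbf R^n$. The potential of a bounded measurable set $E$ is

$$\phi_E(x)=\int_E\Gamma(x-y)\,dy,\qquad 
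\Gamma(x)=\begin{cases}|x|^{2-n}/((2-n)\omega_n),&n>2,\\ (\log|x|)/2\pi,&n=2,\end{cases}\tag{1}$$

so that $\Delta\phi_E=\chi_E$. We say that $E$ has *no holes* if $\mathbf R^n\setminus E$ is connected.

Barrett's conclusion for the ball also follows from earlier work of Kuran [2] and of Aharonov, Schiffer and Zalcman [3]. More generally, take two solid domains, meaning domains which are the interiors of their closures and have connected exteriors. Suppose that their potentials agree outside their union. The domains then coincide if both are star-shaped about one point (Novikov [4]), or if their intersection is convex (Shahgholian [5]). The strongest result known to us which restricts only one of them is that of Gardiner and Sjödin [6]: it is enough that one be convex. Some restriction is necessary, since Lazebnik and Lundberg [7] have just found a counterexample with two smooth Jordan domains. The classical local and stability theorems (see [8]) assume regularity of both bodies. For the ball, Cupini, Fusco, Lanconelli and Zhong [9] proved stability without regularity, in terms of the error in the mean value formula over all integrable harmonic functions.

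Let $R,r\ge1$. A *body of type $(R,r)$* is a bounded connected open set $D$ with no holes which contains no ball of radius greater than $r$, and which has at each $\xi\in\partial D$ a unit vector $\nu(\xi)$ with

$$B(\xi-\nu(\xi),1)\subset D,\qquad B(\xi+R\nu(\xi),R)\cap D=\emptyset .$$

After a dilation, every bounded $C^2$ domain with no holes is of some type.

**Theorem 1.** *For each $r\ge1$ there is a number $\Lambda=\Lambda(n,r)$ with the following property. Let $D$ be a body of type $(R,r)$, let $\Omega$ be any bounded open set with no holes, and put*

$$\varepsilon=\sup_{\mathbf R^n\setminus(D\cup\Omega)}|\phi_\Omega-\phi_D|.\tag{2}$$

*If either* (a) *$R\ge\Lambda$, or* (b) *$|D\setminus\Omega|\le m_0$, then*

$$|D\setminus\Omega|\le C\varepsilon^{1/4}.\tag{3}$$

*Here $C,m_0>0$ depend only on $n$, $r$ and the diameter of $D$. In particular, if $\varepsilon=0$ then $\Omega$ and $D$ differ by a null set.*

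When the volumes are equal, the left side of (3) is half the volume of the symmetric difference. Barrett's theorem is the case of a ball with $\varepsilon=0$.

After a dilation, condition (a) holds for all smooth convex bodies and their small $C^2$ perturbations. It also holds for a sufficiently thin tube about any smooth embedded arc, or about any smooth knot in $\mathbf R^3$, since there $r=1$ and $R$ is as large as we please. So even the uniqueness statement reaches well beyond convexity. Case (b) applies to every smooth body without holes, and says that it is isolated, in volume, from all competitors however rough. By [7], one cannot discard both (a) and (b). As far as we know, (3) is new even for convex $D$.

If the comparison is with a point mass, as in [1], holes can be admitted and the constants are explicit.

**Theorem 2.** *Let $\Omega$ be a bounded open set of volume $M>0$, and $B$ the ball of volume $M$ centred at $0$. Let $\Sigma$ be the unbounded component of $\mathbf R^n\setminus\Omega$, and $H$ the union of the other components. If $|\phi_\Omega-M\Gamma|\le\varepsilon$ on $\Sigma\setminus\{0\}$, then*

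$$|B\setminus\Omega|\le|H|+|\partial B|\sqrt{8\varepsilon}.\tag{4}$$

For $\varepsilon=0$ this follows from Kuran's argument. The new point is that only values of the potential on $\Sigma$ are needed. The third theorem shows that both estimates are sharp, and that smoothness cannot be dropped from Theorem 1 even for convex bodies.

**Theorem 3.** *In* (i) *and* (ii), *the sets $\Omega$ are bounded and open, have no holes and satisfy $|\Omega|=|D|$, and $\varepsilon$ is given by* (2).

(i) *For every body $D$ of type $(R,r)$ there are sets $\Omega$ with $|D\setminus\Omega|$ positive and arbitrarily small, and $\varepsilon\le C(D)|D\setminus\Omega|^4$.*

(ii) *Let $D$ be a bounded convex open set with an acute corner at $0\in\partial D$, in the sense that $x_1^2-x_2^2\ge2\kappa|x|^2$ on $D$ for some $\kappa>0$. Then there are sets $\Omega$ for which $\varepsilon\to0$ while $|D\setminus\Omega|$ tends to a positive limit.*

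(iii) *In* (4), *neither the coefficient of $|H|$ nor the power of $\varepsilon$ can be improved.*

The proof of Theorem 1 starts from the idea of [6], which is to sweep the missing mass $D\setminus\Omega$ to the outside of $D$ by partial balayage. For convex $D$, reflection in planes shows that the swept body has no holes [6, 10]. These reflections are not available for a general $D$. We recover them in a blow-up limit, and deduce that every point outside the swept body can be reached from infinity through a twisted cone (Lemmas 5–7). We then carry the error in the potential along that cone (Lemma 8). The number $\Lambda$ comes from a compactness argument and is not explicit. For non-smooth convex bodies, the exact result of [6] is not contained in ours.

## Details

Let $D$ be a body of type $(R,r)$, and let $\sigma$ be the signed distance to $\partial D$, positive in $D$. We use the following standard consequences of the two ball conditions (see [11]).

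- The field $\nu$ is 1-Lipschitz. A point $x$ with $-R<\sigma(x)<1$ has a unique nearest point $\xi\in\partial D$, which depends continuously on $x$, and $x=\xi-\sigma(x)\nu(\xi)$.
- Motion along normals retracts $\overline D$ onto $D_1=\{\sigma\ge1\}$, and $\mathbf R^n\setminus D$ onto $\{\sigma\le-R/2\}$. Both of these sets are therefore connected.
- $|\{0<\sigma<t\}|\le Ct$, with $C$ depending only on $n$ and $\operatorname{diam}D$.

Also, by a covering argument, two points of a connected set of diameter at most $\ell$ can be joined by a *chain* of at most $N(n,\ell)$ points of the set, with steps at most $1/8$.

We need three elementary inequalities, in which the constants depend only on $n$. If $v\ge0$ and $|\Delta v|\le1$ on $\mathbf R^n$, Harnack's inequality gives

$$\sqrt{v(y)}\le C\bigl(\sqrt{v(x)}+|x-y|\bigr),\quad\text{and hence}\quad v\ge c\,v(x)\ \text{ on } B\bigl(x,c\sqrt{v(x)}\bigr).\tag{5}$$

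Write $[v]_Q$ for the mean of $v$ over $Q$. If $v\ge0$ is superharmonic in $Q=B(z,\rho)$, then

$$v(x)\ge c\,(1-|x-z|/\rho)\,[v]_Q\qquad(x\in Q).\tag{6}$$

Indeed, on $B(z,\rho/4)$ we have $v(x)\ge[v]_{B(x,\rho/2)}\ge2^{-n}[v]_{B(z,\rho/4)}\ge2^{-n}[v]_Q$, and in the remaining annulus we compare with a radial harmonic function. If also $v\ge0$ on $Q'=B(z',\rho')$, it follows that

$$[v]_{Q'}\ge c\,[v]_Q\qquad\text{when } |z'-z|\le\rho/2,\ \ \rho\le\rho'\le2\rho.\tag{7}$$

Now let $f$ be measurable, with $0\le f\le\chi_D$ and $m=\int f>0$. Partial balayage of the density $\chi_D+f$ to density one [10] provides a compactly supported function $u$, in $W^{2,q}$ for all $q<\infty$, with

$$u\ge0,\qquad \Delta u=\chi_{\{u>0\}\setminus D}-f.\tag{8}$$

This holds for any bounded connected open $D$. The function $u$ is $C^1$, and is positive and superharmonic in $D$. The maximum principle gives a *comparison principle*: if $b\ge0$ is continuous and $\Delta b\le\chi_{\mathbf R^n\setminus D}-f$ on $\{u>b\}$, then $u\le b$. Put

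$$g=\sqrt u,\qquad T=\max_{\partial D}g .$$

**Lemma 4.** *With constants depending only on $n$ and $\operatorname{diam}D$:*

(i) *$u\ge cm^4$ on $\partial D$. In particular, $u>0$ on $\overline D$.*

(ii) *$u\le Cm^{1/n}$.*

(iii) *If $x\notin D$ and $u(x)>0$, then $|x-y|\le\sqrt{2n}\,g(y)$ for some $y\in\partial D$.*

(iv) *If $f=0$ on $\{\sigma>a\}$ and $R\ge4na$, then $u\le5a^2$.*

**Proof.** (i) We begin with the uniform Hopf lemma of Morel and Oswald (see [12]), keeping track of the constant. Let $G$ be the positive Green function of $D$. Given $y\in D$, let $z$ be its retraction to $D_1$. Comparison with the Green function of $B(z,1)$ gives

$$\int_{B(z,1)}G(x,y)\,dx\ge\frac{1-|y-z|^2}{2n}\ge c\,\sigma(y).$$

Apply (7) along a chain in $D_1$ from $z$ to $\xi-\nu(\xi)$, and then apply (6). This gives $G(\xi-\tau\nu(\xi),y)\ge c\tau\sigma(y)$ for $\xi\in\partial D$ and $0<\tau\le1$. With $\mu=\int f\sigma$, and using (5), we obtain

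$$c\tau\mu\le u(\xi-\tau\nu(\xi))\le C\bigl(u(\xi)+\tau^2\bigr).$$

Taking $\tau$ to be a small multiple of $\mu$ yields $u(\xi)\ge c\mu^2$. Finally, $m\le Ct+\mu/t$ for all $t>0$, so $\mu\ge cm^2$.

(ii) Since $\int\Delta u=0$, we have $|\{u>0\}\setminus D|=m$. Thus $\|\Delta u\|_1\le2m$ and $|\Delta u|\le1$, and $u=\Gamma*\Delta u$ gives $|\nabla u|\le Cm^{1/n}$. As $|\{u>0\}|\le2|D|$, every point is within distance $C$ of a zero of $u$.

(iii) We may assume $x\notin\overline D$. The function $u(y)-|y-x|^2/2n$ is harmonic in $\{u>0\}\setminus\overline D$, positive at $x$, and non-positive on $\partial\{u>0\}$. So it is positive at some $y\in\partial D$.

(iv) Define $F\in C^{1,1}(\mathbf R)$ by $F(s)=(s+4a)^2/4$ on $[-4a,0]$ and $F(s)=5a^2-(a-s)^2$ on $[0,a]$, with $F$ constant on each remaining half-line. Then $0\le F'\le2a$. On $\{\sigma>-R\}$,

$$\sigma(x)=\min_{\xi\in\partial D}|x-\xi-R\nu(\xi)|-R .$$

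Hence $\Delta\sigma\le(n-1)/(R-4a)\le1/(4a)$ on $\{\sigma>-4a\}$, in the sense of distributions. So $\Delta F(\sigma)=F''(\sigma)+F'(\sigma)\Delta\sigma$ is at most $1$ outside $D$, at most $-1$ on $\{0<\sigma<a\}$, and at most $0$ on the rest of $D$. The comparison principle gives $u\le F(\sigma)$. ∎

By (iii), $g$ bounds the local thickness of the swept layer. We show next that it varies slowly. In Lemmas 5 and 6 the constants do not depend on the diameter of $D$.

**Lemma 5.** *Let $L\ge1$ and $0<\delta<1$. If $T\le\min(L,\delta R/2)$, then*

$$g(y)\le\delta|y-\xi|+C(n,L,\delta)\,g(\xi)\qquad(y,\xi\in\partial D).$$

**Proof.** We may assume $|y-\xi|<T/\delta\le\min(L/\delta,R/2)$. Put

$$\rho=4\bigl(|y-\xi|+g(y)+g(\xi)\bigr),\qquad s=\min(\rho,1).$$

Let $Q_y,Q_\xi\subset D$ be the balls of radius $s$ tangent to $\partial D$ at $y$ and $\xi$. We claim that $[u]_{Q_\xi}\ge c[u]_{Q_y}$.

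If $\rho\le1$, the centres are at most $2|y-\xi|\le s/2$ apart, and (7) applies. If $\rho>1$, project the segment $[y,\xi]$ to $\overline D$ and retract it to $D_1$. The result is a connected set of diameter at most $2L/\delta+2$ containing both centres, and we apply (7) along a chain in it. This proves the claim.

Both $g(y)$ and $g(\xi)$ are at most $Ls$. By (5), $u\ge cg(y)^2$ on a ball of radius $cg(y)$ inside $Q_y$. Therefore $[u]_{Q_\xi}\ge c\,g(y)^{n+2}s^{-n}$. At the point $x=\xi-L^{-1}g(\xi)\nu(\xi)$, inequalities (6) and (5) give

$$c\,g(\xi)\,g(y)^{n+2}s^{-n-1}\le u(x)\le Cg(\xi)^2 .$$

Thus $g(y)^{n+2}\le C\rho^{n+1}g(\xi)$. By Young's inequality, $g(y)\le\delta\rho/8+Cg(\xi)$. The term in $g(y)$ on the right can be absorbed on the left. ∎

**Lemma 6.** *For each $L\ge1$ there is a positive $\eta=\eta(n,L)\le1/(8\sqrt{2n})$ with the following property. Suppose that $T\le\min(L,\eta R)$. Let $u(x)=0$, let $t=\operatorname{dist}(x,D)$, and let $\xi\in\partial D$ be a nearest point to $x$. Then*

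$$u=0\ \text{ on }\ B(x+\tau\nu(\xi),\eta\tau)\qquad\text{for }0<\tau\le t/8 .$$

**Proof.** Otherwise there are counterexamples $D_j,R_j,u_j,x_j$ with $\eta=1/j$, for all large $j$. Choose coordinates in which $\xi_j=0$ and $x_j=t_je_n$. Here $t_j>0$ by Lemma 4(i). The balls in the statement lie at distance at least $3t_j/4$ from $D_j$, so Lemma 4(iii) forces $t_j\le2\sqrt{2n}\,T_j$. Hence $R_j/t_j\to\infty$. It follows that $D_j/t_j$ eventually avoids any compact subset of the half-space $\Pi=\{x_n>0\}$.

Set $U_j(x)=u_j(t_jx)/t_j^2$. Then $U_j(e_n)=0$, so (5) gives $U_j\le C|x-e_n|^2$. A subsequence converges in $C^1_{\rm loc}$ to a function $U\ge0$ of at most quadratic growth, with

$$\Delta U\le1\ \text{ on }\mathbf R^n,\qquad \Delta U=1\ \text{ on }W=\{U>0\}\cap\Pi .$$

Fix $x\in W$ and a small $\delta>0$. For large $j$, Lemmas 4(iii) and 5 provide $y_j\in\partial(D_j/t_j)$ with

$$|x-y_j|\le\sqrt{2n}\,\bigl(\delta|y_j|+C\sqrt{U_j(0)}\bigr)\le\sqrt{2n}\,\delta|y_j|+C_\delta .$$

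The $y_j$ are therefore bounded, and their limit points lie outside $\Pi$. After renaming $\delta$, we obtain

$$W\subset\{x_n\le\delta|x|+C_\delta\}\qquad\text{for every }\delta>0.\tag{9}$$

We can now use reflections. For $\lambda>0$, let $x^\lambda$ be the mirror image of $x$ in the plane $x_n=\lambda$. Put $h(x)=(U(x)-U(x^\lambda))_+$ for $x_n>\lambda$, and $h=0$ elsewhere. The set $\{h>0\}$ lies in $W$, so $\Delta h\ge0$ there. Hence $h$ is subharmonic on $\mathbf R^n$. By (9), $W$ has density zero at infinity, so the mean value inequality gives

$$\sup_{B(0,\rho)}h\le\tfrac18\sup_{B(0,2\rho)}h$$

for all large $\rho$. As $h$ grows at most quadratically, iteration gives $h=0$. Thus $\partial_nU\le0$ in $\Pi$.

The inequality is strict in $W$. Otherwise the harmonic function $\partial_nU$ would vanish on a component of $W$. That component would then contain an upward vertical ray, contrary to (9).

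It remains to pass back to $U_j$, which we do by Caffarelli's directional monotonicity argument (see [13, Chapter 4]). By strictness and compactness, there is $N>0$ with $-N\partial_nU-U\ge-1/(100n)$ on $\overline{B(e_n,1/2)}$. So there is $\theta\in(0,1)$ such that, for large $j$ and all vectors $e$ with $|e-e_n|\le\theta$,

$$k:=-N\partial_eU_j-U_j>-\frac1{32n}\quad\text{on }\overline{B(e_n,1/2)} .$$

This ball does not meet $D_j/t_j$. Suppose that $k(y)<0$ at some $y\in B(e_n,1/4)$. Then $U_j(y)>0$. The function $k(x)+|x-y|^2/2n$ is harmonic in $\{U_j>0\}\cap B(y,1/4)$, non-negative on the boundary of this set, and negative at $y$. This is impossible.

Hence $\partial_eU_j\le0$ in $B(e_n,1/4)$, and so $U_j(e_n+\tau e)=0$ for $0<\tau\le1/8$. This contradicts the choice of $u_j$ once $1/j\le\theta$. ∎

**Lemma 7.** *Under the hypothesis of Lemma 6, each zero $x$ of $u$ is the initial point of a 1-Lipschitz curve $\gamma:[0,\infty)\to\mathbf R^n$, tending to infinity, such that*

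$$u=0\ \text{ on }\ Q_\tau=B(\gamma(\tau),\theta\tau)\qquad\text{for all }\tau>0.$$

*The constant $\theta\in(0,1)$ depends only on $n$, $L$, $R$ and $\operatorname{diam}D$. In particular, $\{u=0\}$ is connected.*

**Proof.** By Lemma 4(iii), $u=0$ at distances greater than $R/8$ from $D$.

If $\operatorname{dist}(x,D)<R/2$, first follow the outward normal $x+\tau\nu(\xi)$ until the distance is $R/2$. Lemma 6 and continuity show that this segment consists of zeros. Applying Lemma 6 at $x+(8\tau/9)\nu(\xi)$, with step $\tau/9$, gives $u=0$ on $B(x+\tau\nu(\xi),\eta\tau/9)$.

We are now in the connected set $X=\{\sigma\le-R/2\}$. Let $Y$ be a closed ball of radius $2(R+\operatorname{diam}D)$ centred in $D$. Radial retraction shows that $X\cap Y$ is connected. If the current point is in $Y$, a chain in $X\cap Y$ gives a polygonal path of bounded length to $\partial Y$, and $u$ vanishes within $R/4$ of this path. Finally, go radially to infinity. On this last part, the radius of the ball of zeros grows at unit rate. Parametrising by arc length gives the result. ∎

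We now bring in the second body.

**Lemma 8.** *Let $\Omega$ be a bounded open set with $|D\setminus\Omega|>0$, let $\varepsilon<\infty$ be given by* (2), *and take $f=\chi_{D\setminus\Omega}$. If the conclusion of Lemma 7 holds, then*

$$|\phi_\Omega-\phi_D-u|\le C(n,\theta)\,\varepsilon\qquad\text{on }\mathbf R^n .$$

**Proof.** Put $v=u-(\phi_\Omega-\phi_D)+\varepsilon$. Then

$$\Delta v=\chi_{\{u>0\}\setminus D}-\chi_{\Omega\setminus D}.$$

The open set $\{v<0\}$ lies in $D\cup\Omega$, where $v$ is superharmonic. So it is empty, and $v\ge0$.

Let $A=\sup v$, and suppose that $A>2\varepsilon$. We have $v\le2\varepsilon$ outside the bounded set $\Omega\cup\{u>0\}$, and $v$ is subharmonic in $\{u>0\}$. Hence $v(x)=A$ at some zero $x$ of $u$.

Take the balls $Q_\tau$ of Lemma 7 for this $x$. They do not meet $D$, so $\Delta v=-\chi_\Omega\le0$ in each of them, and $v\le2\varepsilon$ on $Q_\tau\setminus\Omega$. By (5), $v\ge cA$ on $Q_{\tau_0}$, where $\tau_0=c\sqrt A$.

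Put $\tau_1=3\sqrt{nA}/\theta$. Increase $\tau$ from $\tau_0$ to $\tau_1$ by factors of at most $1+\theta/2$, applying (7) at each step. The number of steps depends only on $n$ and $\theta$. Then (6) gives

$$v\ge c_1A\quad\text{on }Q=B\bigl(\gamma(\tau_1),\tfrac32\sqrt{nA}\bigr),\qquad c_1=c_1(n,\theta)>0 .$$

If $c_1A>2\varepsilon$, then $Q\subset\Omega$, so $\Delta v=-1$ in $Q$. Since $v\ge0$ on $\partial Q$, this implies

$$v(\gamma(\tau_1))\ge\frac1{2n}\cdot\frac{9nA}4>A,$$

which is absurd. Hence $0\le v\le C\varepsilon$. ∎

**Proof of Theorem 1.** We may assume that $m=|D\setminus\Omega|>0$ and $\varepsilon<\infty$. Take $f=\chi_{D\setminus\Omega}$, and put

$$\Lambda=\max\bigl(4nr,\ 3r/\eta(n,3r)\bigr).$$

In case (a), decrease $R$ to $\Lambda$. Lemma 4(iv) with $a=r$ gives $T\le3r$, so the hypothesis of Lemma 6 holds with $L=3r$. In case (b), decrease $R$ to $1$. By Lemma 4(ii), the hypothesis holds with $L=1$ if $m_0$ is small enough. In either case Lemmas 7 and 8 apply.

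The complement of $\Omega$ is connected and unbounded, and it meets $D$. It therefore contains a point $p\in\partial D$. Since $p\notin D\cup\Omega$, Lemmas 4(i) and 8 give

$$cm^4\le u(p)\le|\phi_\Omega(p)-\phi_D(p)|+C\varepsilon\le(C+1)\varepsilon .$$

This is (3). If $\varepsilon=0$, the behaviour of the potentials at infinity gives $|\Omega|=|D|$, so $\Omega\setminus D$ is also null. ∎

**Proof of Theorem 2.** As in Lemma 2 of [1], we look for a quantity which is monotone along rays. We find one using Kuran's kernel [2],

$$P(x,y)=\frac{|x|^2-|y|^2}{\omega_n|x-y|^n}.$$

Direct calculation shows that $(2x\cdot\nabla_x+n-2)\Gamma(x-y)=P(x,y)+\text{const}$. Put $v=\phi_\Omega-M\Gamma$ and $s=|x|>0$. The constants cancel, and

$$2s\,\partial_sv+(n-2)v=\int_\Omega P(x,y)\,dy-MP(x,0).$$

The function $P(x,\cdot)$ is positive, harmonic and integrable in $B(0,s)$, and is non-positive outside. So the integral is at most $|B(0,s)|\,P(x,0)$. If $b$ is the radius of $B$, it follows that

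$$\partial_s\bigl(s^{(n-2)/2}v\bigr)\le-\frac{b^n-s^n}{2n\,b^{n/2}}\qquad(0<s<b).$$

Fix a ray from $0$, and let $I$ be the set of $s\in(0,b)$ at which $|v|\le\varepsilon$ on this ray. On $I$, the decreasing function $s^{(n-2)/2}v$ takes its values in an interval of length $2\varepsilon b^{(n-2)/2}$. Hence

$$\int_I(b^n-s^n)\,ds\le4n\varepsilon b^{n-1}.$$

Let $J=\int_Is^{n-1}ds$. The substitution $q=b^n-s^n$ maps $I$ to a subset of $(0,\infty)$ of measure $nJ$. Therefore

$$\tfrac12(nJ)^2\le\int_I(b^n-s^n)\,ns^{n-1}ds\le4n^2\varepsilon b^{2n-2},$$

and $J\le b^{n-1}\sqrt{8\varepsilon}$. Integrating over all rays gives $|B\cap\Sigma|\le|\partial B|\sqrt{8\varepsilon}$. The rest of $B\setminus\Omega$ lies in $H$. ∎

**Proof of Theorem 3.** For (i) and (ii) we join a cavity to the exterior by a thin channel, a device also used in [7]. Let $E\subset D$ be compact, connected and of positive volume, and solve (8) with $f=\chi_E$. Suppose that $\{u=0\}$ is connected, and let $\gamma$ be a rectifiable arc from $E$ to this set. Then

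$$\Omega=\{u>0\}\setminus(E\cup\gamma)$$

is open and has no holes. It satisfies

$$|\Omega|=|D|,\qquad|D\setminus\Omega|=|E|,\qquad\phi_\Omega-\phi_D=u,\qquad\varepsilon=\max_{\gamma\setminus D}u .$$

In the examples below, $\gamma$ can be widened to a tunnel and $E$ shrunk slightly to restore the volume. This changes $\chi_\Omega$ by a function with bounded support, zero integral and arbitrarily small $L^1$ norm. It therefore changes $\varepsilon$ arbitrarily little, so the examples do not rely on null sets.

(i) Fix $p\in\partial D$ and a closed connected patch $S\subset\partial D\setminus\{p\}$ of positive area. For small $a>0$, let

$$E=\{\xi-s\nu(\xi):\xi\in S,\ a/2\le s\le a\}.$$

Then $|E|$ is comparable to $a$. Lemma 4(iv) gives $u\le5a^2$, so $\{u=0\}$ is connected by Lemma 7.

Put $z=p+\nu(p)/2$. The closure of $Q=B(z,1/2)$ meets $\overline D$ only at $p$. For small $t>0$, let $\psi$ be the $C^1$ function, radial about $z$, which vanishes on $Q'=B(z,1/2-t)$ and satisfies $\Delta\psi=\chi_{Q\setminus Q'}$. Then $\psi\ge0$, and $\psi\le Ct^2$ on $\overline Q$. Also $\psi\ge ct$ on $E$, since $E$ stays a fixed distance from $Q$.

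Take $t$ to be a sufficiently large fixed multiple of $a^2$. Then $\psi\ge u$ on $E$, and the comparison principle gives $u\le\psi$ everywhere. Let $\gamma$ run from $E$ through $D$ to $p$, and then straight to $z$. We obtain $\varepsilon\le Ct^2\le Ca^4$.

(ii) The mechanism is the persistence of acute corners in Hele-Shaw flow [14]. Choose a smooth $\Phi\ge0$ with $\Phi(s)=s-\kappa$ for $s\ge2\kappa$, and put

$$b(x)=\lambda|x|^2\,\Phi\bigl((x_1^2-x_2^2)/|x|^2\bigr).$$

This function is $C^{1,1}$. For small $\lambda>0$ it satisfies $\Delta b\le1$ everywhere, and $\Delta b=-\beta$ in $D$, where $\beta=2n\kappa\lambda<1$.

Take a ball $Q\subset D$ and a concentric closed ball $E$ with $|E|=\beta|Q|$. The radial function $\zeta=\beta\phi_Q-\phi_E$ is non-negative and vanishes outside $Q$. The comparison principle gives $u\le b+\zeta$, so $u(0)=0$.

For any plane not meeting $D$, the function $h$ formed from $u$ as in Lemma 6, on the side away from $D$, is subharmonic with compact support. It is therefore zero. So $u$ is non-increasing along the outward normal rays of $D$, and $\{u=0\}$ is connected. Let $\gamma$ be a segment from $E$ to $0$. Then $\varepsilon=0$, and tunnels of width tending to zero give the required sets.

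(iii) A shell centred at $0$ whose hole lies in $B$ gives equality in (4) with $\varepsilon=0$.

For the exponent, let $B$ be the unit ball, let $a>0$ be small, and define $b$ by $b^n-1=1-(1-a)^n$. Choose open subsets $S_k$ of the unit sphere, each having half its area, with $\chi_{S_k}\to1/2$ weakly. The star-shaped sets

$$\Omega_k=B(0,1-a)\cup\{s\xi:\xi\in S_k,\ 0<s<b\}$$

have volume $|B|$ and no holes, and $|B\setminus\Omega_k|\ge ca$. On $\{|x|\ge1-a\}$, the functions $\phi_{\Omega_k}-|B|\Gamma$ converge uniformly to a radial $C^1$ function. This function vanishes for $|x|\ge b$ and has Laplacian $1/2$ for $1-a<|x|<b$, so it is $O(a^2)$. Thus $\varepsilon\le Ca^2$ for large $k$. ∎

The absence of holes in $\Omega$ was used in Theorem 1 only to find the point $p$. So (3) holds for every bounded open set which leaves even one point of $\partial D$ uncovered. In particular, let $D$ satisfy (a), and let $\Omega$ have the same potential as $D$ outside their union while differing from it in positive volume. Then $\Omega$ contains all of $\partial D$, and so encloses $D\setminus\Omega$. The hole found in [1] for asymmetric monopoles is present for every such $D$.

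## References

[1] J. W. Barrett: Sources of symmetric potentials. Preprint NCL-90 TP-16 (1990), arXiv:gr-qc/9703006

[2] Ü. Kuran: On the mean-value property of harmonic functions. Bull. London Math. Soc. **4** 311–312 (1972)

[3] D. Aharonov, M. M. Schiffer and L. Zalcman: Potato kugel. Israel J. Math. **40** 331–339 (1981)

[4] P. S. Novikov: Sur le problème inverse du potentiel. Dokl. Akad. Nauk SSSR **18** 165–168 (1938)

[5] H. Shahgholian: Convexity and uniqueness in an inverse problem of potential theory. Proc. Amer. Math. Soc. **116** 1097–1100 (1992)

[6] S. J. Gardiner and T. Sjödin: Convexity and the exterior inverse problem of potential theory. Proc. Amer. Math. Soc. **136** 1699–1703 (2008)

[7] K. Lazebnik and E. Lundberg: Nonuniqueness of simply connected quadrature domains. arXiv:2612.41371 (2026)

[8] V. Isakov: Inverse Source Problems. Amer. Math. Soc., Providence, 1990

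[9] G. Cupini, N. Fusco, E. Lanconelli and X. Zhong: A sharp stability result for the Gauss mean value formula. J. Anal. Math. **142** 587–603 (2020)

[10] B. Gustafsson and M. Sakai: Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. Nonlinear Anal. **22** 1221–1245 (1994)

[11] H. Federer: Curvature measures. Trans. Amer. Math. Soc. **93** 418–491 (1959)

[12] H. Brezis and X. Cabré: Some simple nonlinear PDE's without solutions. Boll. Unione Mat. Ital. (8) **1-B** 223–262 (1998)

[13] A. Petrosyan, H. Shahgholian and N. Uraltseva: Regularity of Free Boundaries in Obstacle-Type Problems. Amer. Math. Soc., Providence, 2012

[14] J. R. King, A. A. Lacey and J. L. Vázquez: Persistence of corners in free boundaries in Hele-Shaw flow. European J. Appl. Math. **6** 455–490 (1995)
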